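\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsi}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\nag}{\nabla^\gamma}
\newcommand{\nad}{\nabla^\delta}
\newcommand{\Pg}{\mathfrak P}
\newcommand{\tX}{\widetilde X}
\newcommand{\dt}{\partial_t}
\newcommand{\bP}{\mathbf P}
\newcommand{\bd}{\mathbf d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

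\title{Large time existence for $3D$ water-waves over large topography:\\ the optimal range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez-Samaniego and Lannes proved that the $3D$ gravity water-waves equations are well-posed on the nonlinear time scale, uniformly in the depth and the transversity, when the bottom variations are not larger than the waves. We determine when this last restriction can be lifted. For fully transverse waves it is superfluous at every depth, and in deep water the bottom need only be bounded and continuous. For general transversity, we give an explicit necessary and sufficient condition on the four dimensionless parameters for uniform estimates to hold over smooth bottoms of bounded slope. The existence theorem involves no loss of derivatives and no decay of the bottom. The necessity is due to a Bragg resonance.
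\end{abstract}

\section{Introduction}

\subsection{General setting}

A gravity wave on an ideal irrotational fluid is characterized by four numbers
$$p=(\eps,\mu,\gamma,\beta)\in(0,1]\times(0,\infty)\times(0,1]\times[0,1].$$
Here $\eps$ and $\beta$ are the amplitudes of the surface and of the bottom divided by the depth, $\sqrt\mu$ is the depth divided by the longitudinal wavelength, and $\gamma$ is the ratio of the longitudinal to the transverse wavelength. With $\nu=(1+\sqrt\mu)^{-1}$, nonlinear effects act on times of order $\nu/\eps$. To justify an asymptotic model, one needs exact solutions which exist on this time scale and are bounded independently of $p$.

Such solutions were constructed by Alvarez-Samaniego and Lannes \cite[Theorem 5.1]{AL}, with a loss of derivatives, when the steepness $\eps\sqrt\mu$ and the ratio $\beta/\eps$ are bounded. The second condition excludes small waves over a topography comparable to the depth. Later results can be sorted as follows.
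\begin{itemize}
\item Bounded $\mu$, small topography. The loss of derivatives is avoided in \cite{Iguchi} and \cite[Chapter 4]{Lbook}. For general $\beta$, the existence time of \cite{Lbook} is of order $1/\max(\eps,\beta)$.
\item Bounded $\mu$, large topography. The time $1/\eps$ was reached by Bresch and M\'etivier \cite{BM} for the shallow-water equations, and by M\'esognon-Gireau \cite{MG} for water-waves with surface tension. The closest work is the recent preprint of Fradin and Melinand \cite{FM}, which addresses large bathymetry without surface tension in connection with the shallow-water limit. Its precise statement was not available to us, and we claim no priority for existence when $\mu\lesssim1$ and $\gamma\sim1$.
\item Fixed parameters. Alazard, Burq and Zuily \cite{ABZ2} proved local existence over arbitrary bottoms.
\end{itemize}
Our purpose is to treat the whole range of $\mu$ and $\gamma$, and to find the exact condition which must replace the bound on $\beta/\eps$.

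\subsection{Presentation of the results}

Set $\epsi=\eps/\nu$, $\delta=\nu\sqrt\mu=1-\nu$ and $\theta=\epsi\delta=\eps\sqrt\mu$. We divide the vertical coordinate of \cite{AL} by $\nu$, so that the fluid occupies
$$\Omega=\{(X,z)\in\R^2\times\R:\ -H<z<\eta\},\qquad \eta=\epsi\zeta,\quad H=(1-\beta b)/\nu .$$
With $X=(x,y)$, $\nag=(\partial_x,\gamma\partial_y)$ and $\nad=(\nag,\delta^{-1}\partial_z)$, the Dirichlet-Neumann operator $G=G[\eta]$ is the symmetric operator such that
\begin{equation}\label{dir}
(G\psi,\psi)=\min\Big\{\int_\Omega|\nad\Phi|^2:\ \Phi_{|z=\eta}=\psi\Big\}.
\end{equation}
In the notation of \cite{AL}, $G=(\mu\nu)^{-1}\mathcal G_{\mu,\gamma}[\eps\zeta,\beta b]$. The equations of \cite{AL} for $U=(\zeta,\psi)$ read
\begin{equation}\label{ww}
\dt\zeta=G\psi,\qquad
\dt\psi+\zeta+\frac\epsi2|\nag\psi|^2-\frac\epsi2(1+\theta^2|\nag\zeta|^2)w^2=0,
\end{equation}
where the vertical and horizontal velocities at the surface are
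\begin{equation}\label{Vw}
w=\frac{\delta G\psi+\theta\nag\zeta\cdot\nag\psi}{1+\theta^2|\nag\zeta|^2}=\delta G\psi+\theta V\cdot\nag\zeta,\qquad V=\nag\psi-\theta w\nag\zeta .
\end{equation}
The Taylor coefficient is $\fa=1+\theta D_tw$, with $D_t=\dt+\epsi V\cdot\nag$. It is a function of $U$ alone, see \eqref{dtVw}. We use the energy
$$\cE^s(U)=|\zeta|_{H^s}+|\Pg\psi|_{H^{s-1}}+|\Pg\psi^\sharp|_{H^{s-2}},\qquad
\psi^\sharp=\Delta\psi-\theta w\Delta\zeta,\quad \Pg=\frac{|D^\gamma|}{(\nu+\delta|D^\gamma|)^{1/2}} .$$
For an integer $k\ge s+30$, which we have not optimized, the bottoms are taken in the class
\begin{equation}\label{B}
|b|_{W^{k,\infty}}\le K\quad\text{and, if }\gamma<\nu,\quad \beta\sqrt\mu\,|\partial_xb|_{W^{k-1,\infty}}\le K .
\end{equation}
The second condition bounds the physical slope of the bottom. It follows from the first one when $\mu$ is bounded, and also in the range of \cite{AL}.

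Assume that $\eps\sqrt\mu$ is bounded. Theorems \ref{main} and \ref{opt} show that the solutions exist and have uniformly bounded energy on a time scale $t_p\le\nu/\eps$ \emph{if and only if} $\kappa(p,t_p)$ is bounded, where
\begin{equation}\label{kappa}
\kappa(p,t)=\min\Big\{\frac1\gamma,\ \frac{\nu}{\nu+\gamma}\log\big(1+\beta\sqrt\nu\,t\big)\Big\}.
\end{equation}
On the time scale $\nu/\eps$, the condition $\beta\le M\eps$ must therefore be replaced by
\begin{equation}\label{cond}
\gamma\ge1/M\qquad\text{or}\qquad \beta\nu^{3/2}\le M\eps\,e^{M\gamma/\nu}.
\end{equation}
In the main physical regimes, this has the following meaning.
\begin{itemize}
\item Fully transverse waves ($\gamma\sim1$). There is no condition on $\beta$, for any $\mu\in(0,\infty)$. If $\mu\ge1$ and $\eps$ is small, the bottom can be any bounded continuous function.
\item Weakly transverse waves, bounded $\mu$. The condition $\beta\lesssim\eps$ is necessary, and the time $1/\max(\eps,\beta)$ is optimal. The condition cannot be dropped even for one fixed bottom in $H^\infty$ (Proposition \ref{decay}).
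\item Weakly transverse waves, deep water. The condition is $\beta\lesssim\eps\mu^{3/4}e^{M\gamma\sqrt\mu}$. For example, if $\beta=1$ and $\eps=\mu^{-N}$ with $N>3/4$, the threshold is $\gamma\sim\mu^{-1/2}\log\mu$.
\end{itemize}
The negative results concern uniform bounds, and do not assert that singularities form. We do not treat bottoms of unbounded slope when $\gamma\ll\nu$, and we do not determine the exact threshold in the smaller class of decaying bottoms.

The proof replaces the usual differentiation of the equations by a time-independent elliptic operator $L$ which commutes, exactly or almost, with the linear flow over the given bottom. Commuting with powers of the variable-coefficient linear operator is an idea from the theory of singular limits \cite{MS,BM}, and powers of the Dirichlet-Neumann operator appear in the energies of \cite{SZ}. We also use the good unknown and the regularizing diffeomorphisms of \cite{LJAMS}, the analyticity of $G$ (see \cite{CSS}), and the variational approach to commutators of \cite{AL}. Bragg resonance over a periodic bottom is a classical phenomenon \cite{Mei,CGLS}.

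Section \ref{sprel} contains product and elliptic estimates. Section \ref{sDN} is devoted to $G$ and to the construction of $L$. The energy estimates are proved in Section \ref{slin}, the existence theorem in Section \ref{smain}, and its optimality in Section \ref{sopt}.

\subsection{Notations}

\noindent- The operators $\nabla=(\partial_1,\partial_2)$, $\Delta$ and $\Lambda=\langle D\rangle$ are the unscaled horizontal ones. We write $\xi^\gamma=(\xi_x,\gamma\xi_y)$ and $e_\xi=e^{i\xi\cdot X}$. The pairings $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are bilinear.

\noindent- We set $m=(1+\delta^2|D^\gamma|^2)^{1/2}$, and $H^{\sigma,r}$ has the norm $|u|_{\sigma,r}=|\Lambda^\sigma m^ru|_2$. For functions on a strip, $\|\cdot\|_{\sigma,r}$ is the norm of $L^2_zH^{\sigma,r}$. As in \cite{AL}, $|(\zeta,\psi)|_{\tX^\sigma}=|\zeta|_{H^\sigma}+|\Pg\psi|_{H^\sigma}$.

\noindent- A \emph{symbol of order $\sigma$} is a function with $|\ell|+\langle\xi\rangle|\nabla\ell|\lesssim\langle\xi\rangle^\sigma$. We fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and split $u=u_{lo}+u_{hi}$ at the frequency $|\xi|=1$.

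\noindent- We fix $s>5$, $M,K\ge1$ and $h_0,c_0\in(0,1]$, and assume that $\eps\sqrt\mu\le M$, whence $\epsi\le2M$. Implicit constants may depend on these numbers, on $k$ and on the bounds assumed on $U$, but not on $p$. Finally,
\begin{equation}\label{lambda}
\lambda=\epsi\quad\text{if }\gamma\ge1/M,\qquad \lambda=\epsi+\beta\sqrt\nu\,e^{-M\gamma/\nu}\quad\text{if }\gamma<1/M .
\end{equation}

\section{Preliminary results}\label{sprel}

\subsection{Product and commutator estimates}

We shall constantly use the elementary bounds
\begin{equation}\label{symb}
|\xi^\gamma|m^{-1/2}\lesssim\Pg\lesssim\langle\xi\rangle m^{-1/2},\quad \delta\Pg\le m^{1/2}\le\langle\xi\rangle^{1/2},\quad m(\xi_1+\xi_2)^{\pm1}\lesssim\langle\xi_1\rangle m(\xi_2)^{\pm1}.
\end{equation}
If $\gamma\ge1/M$, then $m\sim1+\delta|\xi|$, $\Pg\sim\langle\xi\rangle m^{-1/2}$ for $|\xi|\ge1$, and
\begin{equation}\label{sum}
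|u|_{\sigma,-1/2}\sim\inf_{u=u_1+u_2}\big(|u_1|_{H^\sigma}+\delta^{-1/2}|u_2|_{H^{\sigma-1/2}}\big).
\end{equation}
In that case, Sobolev bounds for a linear operator carry over to the scale $H^{\sigma,-1/2}$.

\begin{lemm}\label{prod}
Let $r\in\{0,-\frac12\}$, $\tau>3$, $0\le\sigma_1\le\sigma\le\tau$, and let $\ell$ be a symbol of order $\sigma_1$. Then
\begin{gather*}
|fu|_{\sigma,r}\lesssim|f|_{\tau,r}|u|_{\sigma,r},\qquad |fu|_{\sigma,r}\lesssim|f|_{H^2}|u|_{\sigma,r}+|f|_{\sigma,r}|u|_{H^2},\\
|[\ell(D),f]u|_{\sigma-\sigma_1,r}\lesssim|f|_{\tau,r}|u|_{\sigma-1,r}.
\end{gather*}
If $\ell$ is merely Lipschitz, $[\ell(D),f]$ has norm $\lesssim|f|_{\tau,r}$ on $L^2$.
\end{lemm}
\begin{proof}
Let $\xi_1$ and $\xi_2$ be the frequencies of $f$ and $u$. If $|\xi_1|\le|\xi_2|/2$, the weighted kernel of the commutator is $\lesssim\langle\xi_1\rangle^{3/2}\langle\xi_2\rangle^{\sigma-1}m(\xi_2)^r$, and $\langle\cdot\rangle^{3/2}\hat f\in L^1$. Otherwise it is
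$$\lesssim\langle\xi_1\rangle^\sigma m(\xi_1)^r\langle\xi_2\rangle^{1/2}\lesssim\langle\xi_1\rangle^\tau m(\xi_1)^r\langle\xi_2\rangle^{\sigma-\tau+1/2},$$
and $\langle\cdot\rangle^{\sigma-\tau+1/2}\hat u\in L^1$ because $u\in H^{\sigma-3/2}$ and $\tau>3$. Young's inequality concludes. The same splitting gives the product estimates. The last claim follows from $|\xi_1|\hat f\in L^1$.
\end{proof}

Let $\cA^j$ be the algebra of operators on $L^2(\R^2;F)$, with $F$ a Hilbert space, which are bounded together with their iterated commutators with $\partial_1,\partial_2$ up to order $j$. It contains the multiplications by $W^{j,\infty}$ functions and the bounded Fourier multipliers.

\begin{lemm}\label{alg}
Let $\cK\in\cA^j$, $|r|\le\frac12$, $|\sigma|+|\sigma_1|\le j-5$, and let $\ell$ be a symbol of order $\sigma_1$. Then $\cK$ is bounded on $H^{\sigma,r}$, and $[\ell(D),\cK]$ maps $H^{\sigma+\sigma_1-1,r}$ to $H^{\sigma,r}$. If $\ell$ is merely Lipschitz, $[\ell(D),\cK]$ is bounded on $L^2$.
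\end{lemm}
\begin{proof}
Tile the frequency plane by unit squares $q$ with centers $c_q$. On the block $1_q(D)\cK1_{q'}(D)$, commutation with $D_i$ acts as multiplication by $(c_q-c_{q'})_i$ plus an operator of norm at most $1$. The block thus has norm $\lesssim\langle c_q-c_{q'}\rangle^{-j}$. For the commutator, multiply this by $2\sup_{q\cup q'}|\ell-\ell(c_{q'})|$. Peetre's inequality and Schur's test conclude.
\end{proof}

An operator has \emph{order $\tau$} if it maps $H^{\sigma+\tau}$ to $H^\sigma$ whenever both indices lie in $[-s-5,s+5]$. We write $\cT\in\mathcal C^\tau$ if $\cT$ and $[\partial_j,\cT]$ have order $\tau$, and $[\cT,f]$ has order $\tau-1$ with norm $\lesssim|f|_{W^{k-4,\infty}}$.

\begin{lemm}\label{classC}
If $\gamma\ge1/M$ and $\cT\in\mathcal C^{s-2}$, then
$$|[\cT,f]u|_2\lesssim|f|_{H^{s-2}}|u|_{H^{s-3}},\qquad |[\cT,f]u|_{1,-1/2}\lesssim|f|_{s-1,-1/2}|u|_{s-2,-1/2}.$$
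\end{lemm}
\begin{proof}
By \eqref{sum}, it suffices to show that $|[\cT,f]u|_{H^\sigma}\lesssim|f|_{H^{s-2+\sigma}}|u|_{H^{s-3+\sigma}}$ for $0\le\sigma\le1$. Write $f$ as a superposition of the $e_\xi$. For each $\xi$, let $u'_\xi$ and $u''_\xi$ be the parts of $u$ with frequencies above and below $2\langle\xi\rangle$. With $N=\lceil\langle\xi\rangle\rceil$,
$$[\cT,e_\xi]=\sum_{l=0}^{N-1}e_{l\xi/N}[\cT,e_{\xi/N}]e_{(N-1-l)\xi/N}.$$
These modulations change the Sobolev norms of $u'_\xi$ by bounded factors, and $|e_{l\xi/N}v|_{H^\sigma}\lesssim|v|_{H^\sigma}+\langle\xi\rangle^\sigma|v|_2$. Hence
$$|[\cT,e_\xi]u'_\xi|_{H^\sigma}+|e_\xi\cT u''_\xi|_{H^\sigma}\lesssim\langle\xi\rangle|u|_{H^{s-3+\sigma}},$$
which is integrable against $|\hat f(\xi)|$. The remaining term is $\cT\int\hat f(\xi)e_\xi u''_\xi\,d\xi$. By Young's inequality, the integral has $H^{s-2+\sigma}$ norm $\lesssim|f|_{H^{s-2+\sigma}}|\hat u|_{L^1}$.
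\end{proof}

\subsection{Reduction to a strip}\label{sred}

A change of variable $z\mapsto\rho(X,z)$ turns the integral in \eqref{dir} into $\int P\nad\phi\cdot\nad\phi$, where
$$P=\begin{pmatrix}\partial_z\rho\,I&-\delta\nag\rho\\-\delta(\nag\rho)^T&(1+\delta^2|\nag\rho|^2)/\partial_z\rho\end{pmatrix}.$$
On a flat strip, let $\Pi_0$ be the orthogonal projector onto the gradients of functions vanishing on the upper boundary. For a bounded symmetric coercive coefficient $\bP$, the solution operator is $\Pi=(\Pi_0\bP\Pi_0)^{-1}\Pi_0$. It is symmetric. Since $\Pi_0$ commutes with Fourier multipliers,
\begin{equation}\label{comPi}
[\ell(D),\Pi]=-\Pi[\ell(D),\bP]\Pi .
\end{equation}
In particular, $\bP\in\cA^j$ implies $\Pi\in\cA^j$. Suppose that $P=I+Q$, and let $u^0$ be the extension of $u$ for $Q=0$. The minimizer has gradient $(1-\Pi Q)\nad u^0$, so the Dirichlet-Neumann form differs from the flat one by
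\begin{equation}\label{pert}
\big\langle(Q-Q\Pi Q)\nad u^0,\nad v^0\big\rangle .
\end{equation}

Consider data with $|\zeta^0|_{H^s}\le K$ and $1+\eps\zeta^0-\beta b\ge h_0$, and surfaces with $|\eta-\eta^0|_\infty\le h_0/32$. With $\eps_0=h_0/(32K)$, we distinguish three regimes:
\begin{itemize}
\item[(I)] $\eps\le\eps_0$ and $\mu\ge1/M$;
\item[(II)] $\eps\le\eps_0$, $\mu<1/M$ and $\gamma\ge1/M$;
\item[(III)] all other cases, in which $\nu\gtrsim1$ and $\beta\lesssim\lambda$.
\end{itemize}
In (I) and (II), $1-\beta b\ge h_0/2$. In (I), $\delta\gtrsim1$, and $l_0=\min(h_0/(8\nu),8MK)$ satisfies $|\eta|\le l_0/2$. For $l\in\{0,l_0\}$, let $\cN_l$ be the Dirichlet-Neumann operator of $\{-H<z<-l\}$. Its value for $b=0$ is
$$n_l=\delta^{-1}|D^\gamma|\tanh\big(\delta(\nu^{-1}-l)|D^\gamma|\big)\sim\Pg^2 .$$

\begin{lemm}\label{deep}
In regime (I), let $b$ be continuous with $|b|_\infty\le K$. Then $\cN_l\sim\Pg^2$ as quadratic forms, and there is $c\gtrsim1$ such that
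$$\cN_l=n_l+\Pg\Theta\cR_l\Theta\Pg,\qquad\Theta=e^{-c|D^\gamma|/\nu},\qquad\|\cR_l\|_{L^2\to L^2}\lesssim\beta .$$
If $\gamma<\nu$ and \eqref{B} holds, then $\|\cR_l\|_{\cA^{k-1}}\lesssim\beta$.
\end{lemm}
\begin{proof}
The minimum in \eqref{dir} increases with the domain. Both $\cN_l$ and $n_l$ therefore lie between the operators of two flat layers, with thicknesses $d_\pm\sim1/\nu$ such that $d_+-d_-\lesssim\beta/\nu$. With $x_\pm=\delta d_\pm|\xi^\gamma|$, one has $\tanh x_+-\tanh x_-\lesssim\beta e^{-x_-}\tanh x_-$. Thus $\pm(\cN_l-n_l)\lesssim\beta\Pg^2\Theta^2$, which gives the first statements.

For the last one, let $\vartheta=\min(2K\beta,1-h_0/4)$ and $z_1=-(1-\vartheta)/\nu$. Take $\rho=z$ for $z>z_1$, and $\rho=z-\vartheta^{-1}\beta b\,(z-z_1)$ for $-1/\nu<z<z_1$. Then $\partial_z\rho\sim1$. By \eqref{B} and $\gamma\sqrt\mu\le1$, the matrix $Q$ is bounded in $L^\infty_zW^{k-1,\infty}$, and it is supported in $\{z<z_1\}$. Hence $Q-Q\Pi Q$ is bounded in $\cA^{k-1}$. The explicit formula for $u^0$, together with $-l-z_1\ge h_0/(8\nu)$, gives for small $c$
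$$\int_{-1/\nu}^{z_1}|\widehat{\nad u^0}|^2dz\lesssim\frac\vartheta\nu|\xi^\gamma|^2e^{-2\delta|\xi^\gamma|(-l-z_1)}|\hat u|^2\lesssim\beta\,\Pg^2\Theta^2|\hat u|^2 .$$
So the restriction of $\nad u^0$ to $\{z<z_1\}$ is the image of $\Theta\Pg u$ by a translation invariant operator of norm $\lesssim\sqrt\beta$. We conclude with \eqref{pert}.
\end{proof}

If $\gamma\ge\nu/M$, then $\Theta\le e^{-c|\xi|/M}$, so $\Theta\cR_l\Theta$ is bounded in $\cA^{k-1}$ for any bounded bottom. In all cases, $\cK=\Pg^{-1}\cN_{l_0}\Pg^{-1}$ is thus coercive and bounded in $\cA^{k-1}$. In regime (I), the bottom enters the proof only through Lemma \ref{deep}.

Set $h=l_0$ in (I), and $h=H$ otherwise. We map $\mathcal S=\R^2\times(-1,0)$ onto $\{-h<z<\eta\}$ by
$$\rho=hz+(1+z)e^{\iota zm}\eta .$$
Since $|\partial_z\rho-h-\eta|\lesssim\iota|\eta|_{H^3}$, we can fix $\iota\gtrsim1$ so that $\partial_z\rho\gtrsim1$. Define
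$$\bd\phi=(\nad\phi,\Pg\phi_{|z=-1}),\quad\bP=\mathrm{diag}(P,\cK)\quad\text{in (I)},\qquad\bd\phi=\nad\phi,\quad\bP=P\quad\text{otherwise}.$$
From now on, $\Pi_0$ and $\Pi$ refer to $\bd$ and $\bP$. The lifting $u^\dag=e^{z\delta|D^\gamma|}u$ satisfies $\|\bd u^\dag\|_{\sigma,r}\lesssim|\Pg u|_{\sigma,r}$. The minimizing extension $u^\flat$ and the operator $G$ are given by
\begin{equation}\label{form}
\bd u^\flat=(1-\Pi\bP)\bd u^\dag,\qquad (Gu,v)=\langle\bP\bd u^\flat,\bd\varphi\rangle\quad\text{for any }\varphi\text{ with }\varphi_{|z=0}=v .
\end{equation}

We regard $G$ as a function of $(\eta,\fb)$. In (I), $\fb=\cK$ and $\mathfrak B^j$ is the space of symmetric elements of $\cA^{j-1}$. Otherwise, $\fb=H$ and $\mathfrak B^j=W^{j,\infty}$. The \emph{reference operator} $G_0$ corresponds to $(0,\fb_0)$, where $\fb_0=\fb$ in (I) and (II), and $\fb_0=1/\nu$ (the flat bottom) in (III). Along the segment $\Sigma$ joining $(0,\fb_0)$ to $(\eta,\fb)$, one has $h+\eta\ge h_0/16$. If $\zeta$ is bounded in $H^\sigma$, then $\Sigma$ has length $O(\lambda)$ in $H^\sigma\times\mathfrak B^k$.

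\subsection{Elliptic estimates on a strip}

\begin{prop}\label{ell}
Let $3<\tau\le s-1$, and let $\eta$ be bounded in $H^{\tau+1}$. On a complex neighborhood of $\Sigma$ in $H^{\tau+1}\times\mathfrak B^{k-3}$, of size $\gtrsim1$, one has
$$\|\bd u^\flat\|_{\sigma,r}+\|\bP\bd u^\flat\|_{\sigma,r}\lesssim|\Pg u|_{\sigma,r}$$
in each of the following cases: {\bf i.} $0\le\sigma\le\tau$ and $r\in\{0,-\frac12\}$; {\bf ii.} $(-\sigma,-r)$ is as in {\bf i}; {\bf iii.} $(\sigma,r)=(\tau+1,-\frac12)$.
\end{prop}
\begin{proof}
The function $(\partial_z,\delta\nag)(\rho-hz)$ is bounded in $L^\infty_zH^\tau\cap L^2_zH^{\tau+1,-1/2}$, because $e^{\iota zm}$ has norm $\lesssim m^{-1/2}$ in $L^2_z$. By Moser's estimate, the entries of $P$ and $1/P_{33}$ are bounded in the Banach algebra $L^\infty_z(W^{k-4,\infty}+H^\tau)$. This bound and the coercivity of $\mathrm{Re}\,\bP$ persist under small complex perturbations.

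By Lemmas \ref{prod} and \ref{alg}, $\bP$ is bounded for the norms in {\bf i}, and $[m^{1/2},\bP]$ is bounded on $L^2$. We apply \eqref{comPi} to truncations of the multipliers below. With $m^{1/2}$, it shows that $\Pi$ is bounded for $\|\cdot\|_{0,1/2}$, hence by duality for $\|\cdot\|_{0,-1/2}$. With $\Lambda^\sigma$, it gives
$$\|\Pi g\|_{\sigma,r}\lesssim\|g\|_{\sigma,r}+\|\Pi g\|_{\sigma-1,r}.$$
Induction on $\sigma$ and \eqref{form} prove {\bf i}, and duality proves {\bf ii}.

For {\bf iii}, let $\phi=u^\flat$ and $q=(P\nad\phi)_3$. By {\bf i}, $\nad\phi\in L^2_zH^3$. The equation for $\phi$ gives $\partial_zq\in L^2_zH^2$, and $\partial_z\nag\phi=\delta\nag(\delta^{-1}\partial_z\phi)\in L^2_zH^2$. Thus $q$ and $\nag\phi$, and then $\nad\phi$, are bounded in $L^\infty_zH^2$ by $C|\Pg u|_{H^3}$. By the chain rule, $\partial_jP$ is the sum of a term in $L^\infty_z(W^{k-5,\infty}+H^\tau)$ and of a term in $L^2_zH^{\tau,-1/2}\cap L^\infty_zH^2$. Lemmas \ref{prod} and \ref{alg} yield $\|[\partial_j,\bP]\bd\phi\|_{\tau,-1/2}\lesssim|\Pg u|_{\tau+1,-1/2}$. It remains to apply {\bf i} to
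$$\partial_j\bd\phi=(1-\Pi\bP)\bd\partial_ju^\dag-\Pi[\partial_j,\bP]\bd\phi .\qedhere$$
\end{proof}

\section{The Dirichlet-Neumann operator}\label{sDN}

\subsection{Fundamental properties}

\begin{prop}\label{DN}
In the setting of Proposition \ref{ell}, and for the same pairs $(\sigma,r)$,
\begin{equation}\label{map}
|Gu|_{\sigma-1,r+1/2}+\delta|Gu|_{\sigma,r-1/2}\lesssim|\Pg u|_{\sigma,r}.
\end{equation}
The derivatives of $G$ with respect to $(\eta,\fb)\in H^{\tau+1}\times\mathfrak B^{k-3}$ satisfy the same bound, and so does $\lambda^{-1}(G-G_0)$ if $\zeta$ is bounded in $H^{\tau+1}$. At real points,
\begin{equation}\label{coer}
(Gu,u)\sim|\Pg u|_2^2,\qquad|(d_\eta G(\dot\eta)u,u)|\lesssim|\dot\eta|_{H^{\tau+1}}|\Pg u|_2^2 .
\end{equation}
Finally, $G_0=\Pg\cK_0\Pg$, with $\cK_0$ bounded in $\cA^{k-1}$.
\end{prop}
\begin{proof}
Taking $\varphi=v^\dag$ in \eqref{form} gives $|\Pg^{-1}Gu|_{\sigma,r}\lesssim|\Pg u|_{\sigma,r}$, whence \eqref{map} by \eqref{symb}. Formula \eqref{form} is holomorphic in $(\eta,\fb)$. Cauchy's estimates thus bound the derivatives, and we integrate along $\Sigma$ to bound $G-G_0$.

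The lower bound in \eqref{coer} follows from the trace inequality $|\Pg\phi_{|z=0}|_2\lesssim\|\bd\phi\|_{0,0}$. To prove the latter, multiply
$$|\hat\phi(0)|^2\lesssim\int_{-1}^0m|\hat\phi|^2+m^{-1}|\partial_z\hat\phi|^2$$
by $|\xi^\gamma|^2/m$. This is $\sim\Pg^2$, except in (I) for $|\xi^\gamma|\le1$, where one uses $|\hat\phi(0)|\le|\hat\phi(-1)|+\int|\partial_z\hat\phi|$ instead. The last statement follows from \eqref{form}, since $\bP$ and $\Pi$ belong to $\cA^{k-1}$ at the reference point.
\end{proof}

We recall the shape derivative formula of \cite[Theorem 3.20]{LJAMS}, which holds for arbitrary bottoms by \cite[Proposition 2.11]{ABZ1}. With $V$ and $w$ given by \eqref{Vw},
\begin{equation}\label{shape}
d_\eta G(\epsi\dot\zeta)\psi=-G(\theta w\dot\zeta)-\epsi\nag\cdot(V\dot\zeta).
\end{equation}

\subsection{Commutator estimates}

\begin{prop}\label{com}
Let $\zeta$ be bounded in $H^s$.\\
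{\bf i.} One has $|(V\cdot\nag u,Gu)|\lesssim|V|_{W^{1,\infty}}|\Pg u|_2^2$.\\
{\bf ii.} If $\ell$ is a symbol of order $\sigma\in[0,s-2]$, then $|[G,\ell(D)]u|_2+\lambda^{-1}|[G-G_0,\ell(D)]u|_2\lesssim|\Pg u|_{H^\sigma}$.\\
{\bf iii.} In regime (II), if $\cT\in\mathcal C^{s-2}$, then $|[G-G_0,\cT]u|_2\lesssim\lambda|u|_{s-1,-1/2}$.
\end{prop}
\begin{proof}
{\bf i.} Let $Z=(1+z)V\cdot\nag$ in (I), and $Z=V\cdot\nag$ otherwise. Take $\varphi=Zu^\flat$ in \eqref{form}; the term containing $\cK$ vanishes. One has $|[\nad,Z]u^\flat|\lesssim|V|_{W^{1,\infty}}|\nad u^\flat|$, because $\delta\gtrsim1$ in (I). The remaining term $\int P\nad u^\flat\cdot Z\nad u^\flat$ is integrated by parts horizontally.

{\bf ii, iii.} Let $\cT$ act in the horizontal variables, and use $\cT u^\flat$ and $\cT^tv^\flat$ as extensions in \eqref{form}. For a multiplier, and for any $\cT$ in regime (II), we get
\begin{equation}\label{ident}
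([G,\cT]u,v)=\langle[\bP,\cT]\bd u^\flat+\bP\cT'u^\flat,\bd v^\flat\rangle-\langle\cT'\cdot\bP\bd u^\flat,v^\flat\rangle,\qquad\cT'=([\nag,\cT],0).
\end{equation}
Moreover $\|\bd v^\flat\|_{-1,1/2}\lesssim|v|_2$. For a multiplier, $\cT'=0$, and Lemmas \ref{prod} and \ref{alg} give $\|[\bP,\cT]\bd u^\flat\|_{1,-1/2}\lesssim|\Pg u|_{H^\sigma}$.

In regime (II), Proposition \ref{ell} and, at low frequencies, Poincar\'e's inequality in $z$ give
\begin{equation}\label{ext}
\|u^\flat\|_{\sigma+1,r}+\|\bd u^\flat\|_{\sigma,r}\lesssim|u|_{\sigma+1,r-1/2}.
\end{equation}
We use this for $u$ with $(\sigma,r)=(s-2,-\frac12)$, and for $v$ with $(-1,\frac12)$. With Lemma \ref{classC}, it bounds \eqref{ident} by $|u|_{s-1,-1/2}|v|_2$.

These bounds hold on the complex neighborhood of $\Sigma$, so Cauchy's estimates provide the factor $\lambda$ for $G-G_0$.
\end{proof}

\subsection{An operator adapted to the bottom}

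\begin{prop}\label{L}
There is a time-independent operator $L$, which we apply to both components of a pair, such that
\begin{equation}\label{Lprop}
|[L,G_0]u|_2\lesssim\lambda|\Pg u|_{H^s},\qquad|LY|_{\tX^0}+|Y|_{\tX^0}\sim|Y|_{\tX^s}.
\end{equation}
In regimes (I) and (III), $\cT=L\Lambda^{-2}$ is the sum of a multiplier with a symbol of order $s-2$ and of a bounded operator from $\tX^0$ to $\tX^1$. In regime (II), $\cT\in\mathcal C^{s-2}$ and $|\cT u_{lo}|_{H^4}\lesssim|\Pg u|_2$.
\end{prop}
\begin{proof}
In regime (III), $G_0$ is a multiplier, and we take $L=\Lambda^s$.

In regime (I), $G_0=\cN_0$ and $\Pg\Theta^{1/2}\lesssim\sqrt\nu$. If $\gamma<\nu/M$, take $L=\Lambda^s$. Then $[L,G_0]=\Pg\Theta[\Lambda^s,\cR_0]\Theta\Pg$, and Lemmas \ref{alg} and \ref{deep} give \eqref{Lprop}, since $\beta\sqrt\nu\lesssim\lambda$.

If $\nu/M\le\gamma<1/M$, take $L=\Lambda^s1_{|D^\gamma|>2M\gamma/c}$. The symbol of $\Lambda^s-L$ is supported in $|\xi|\le2M/c$. Since $\langle\xi\rangle\le1+M|\xi^\gamma|/\nu$, on the support of $L$ we have
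$$\langle\xi\rangle^s\Pg\Theta\lesssim\sqrt\nu\,\Theta^{1/2}\le\sqrt\nu\,e^{-M\gamma/\nu}.$$
Each of the two terms of $[L,\Pg\Theta\cR_0\Theta\Pg]$ therefore satisfies the bound \eqref{Lprop}.

There remains the case $\gamma\ge1/M$, in regimes (I) and (II). We set
$$\cD=1+G_0+\delta^2G_0^2,\qquad L=\cD^{s/2}-\cD^{s/2-1}=\cD^{s/2-1}(1+\delta^2G_0)G_0 .$$
This operator commutes with $G_0$. Below, the orders of $G_0$ and $\cD$ are understood on the wider range of indices $[-s-10,s+10]$.

\emph{Step 1: ellipticity.} Since $G_0=\Pg\cK_0\Pg$, Lemma \ref{alg} shows that $G_0$ and $[\partial_j,G_0]$ map $H^{\sigma+2,-1}$ to $H^\sigma$. So they have order $2$, and order $1$ after multiplication by $\delta$. Hence $\cD$ and $[\partial_j,\cD]$ have order $2$. With $v=m^{1/2}u$, the boundedness of $[m^{1/2},\cK_0]$ gives
$$|\Pg v|_2^2\lesssim|(G_0u,mu)|+|\Pg u|_2^2\lesssim(G_0u,u)+\delta|G_0u|_2|\nag u|_2 .$$
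As $|\nag u|_2\lesssim|\Pg v|_2$, we obtain $(\cD u,u)\sim|u|_{H^1}^2$. By the Lax-Milgram theorem, commutation with derivatives and interpolation, $\cD$ is an isomorphism from $H^{\sigma+2}$ to $H^\sigma$. It is thus self-adjoint on $H^2$, and $|\cD^{\sigma/2}u|_2\sim|u|_{H^\sigma}$.

\emph{Step 2: equivalence of norms.} The factor $G_0$ in $L$ gives $|Lu_{lo}|_{H^4}\lesssim|\Pg u_{lo}|_2$. For high frequencies, $|\Pg u_{hi}|_{H^s}\sim|u_{hi}|_{s+1,-1/2}\sim|\cD^{s/2}u_{hi}|_{1,-1/2}$ by \eqref{sum}. The contribution of $\cD^{s/2-1}$, and the $L^2$ norm of $Lu_{hi}$, are of lower order and are absorbed by interpolation. The first component of $Y$ is treated in the same way in $H^s$. This proves \eqref{Lprop}.

\emph{Step 3: regime (I).} By Lemma \ref{deep}, $G_0$ differs from $g_1=\delta^{-1}|D^\gamma|(1-\chi(D))$ by an operator which is smoothing of all orders. The same is true of $\cD$ and of the elliptic multiplier $\cD_1=1+g_1+\delta^2g_1^2$. For $0<\vartheta<1$,
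$$\cD^\vartheta-\cD_1^\vartheta=c_\vartheta\int_0^\infty t^\vartheta(t+\cD)^{-1}(\cD-\cD_1)(t+\cD_1)^{-1}dt .$$
Thus $L-(\cD_1^{s/2}-\cD_1^{s/2-1})$ maps $L^2$ to $H^4$. By Step 2, it also maps $\tX^0$ to $\tX^1$.

\emph{Step 4: regime (II).} At $\eta=0$, Lemma \ref{alg} extends \eqref{ext} to $|\sigma|\le s+15$ and $|r|\le\frac12$. Formula \eqref{ident}, with $\cT$ the multiplication by $f$, then gives
$$|[G_0,f]u|_{H^\sigma}\lesssim|f|_{W^{k-4,\infty}}|u|_{\sigma+1,-1}.$$
So $[G_0,f]$ has order $1$ and $\delta[G_0,f]$ has order $0$. Hence $\cD\in\mathcal C^2$.

Let $A$ be $\partial_j$ or $f$, and let $o\in\{2,1\}$ be the order of $[\cD,A]$. For $0<\vartheta<1$,
$$[\cD^\vartheta,A]=c_\vartheta\int_0^\infty t^\vartheta(t+\cD)^{-1}[\cD,A](t+\cD)^{-1}dt .$$
With the spectral projectors $\pi_i=1_{[4^i,4^{i+1})}(\cD)$, we deduce
$$\|\pi_i[\cD^\vartheta,A]\pi_j\|\lesssim4^{(\vartheta-1)j}\|\pi_i[\cD,A]\pi_j\|\lesssim4^{(\vartheta-1)j}\,2^{j(\sigma+o)-i\sigma}\,2^{-|i-j|}.$$
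The last inequality uses the bounds for $[\cD,A]$ with values in $H^{\sigma\pm1}$. By Schur's test, $\cD^\vartheta\in\mathcal C^{2\vartheta}$. Lemma \ref{alg} gives $\Lambda^{-2}\in\mathcal C^{-2}$, and the Leibniz rule gives $\cT\in\mathcal C^{s-2}$.
\end{proof}

\section{Linear analysis}\label{slin}

In this section, $U$ solves \eqref{ww} on some time interval, with data satisfying \eqref{data} below, and
\begin{equation}\label{boot}
\cE^s(U)\le K_1,\quad|\eta-\eta^0|_{H^{s-1}}\le\frac{h_0}{32},\quad|\theta(w-w^0)|_{H^{s-2}}\le1,\quad|\fa-\fa^0|_\infty\le\frac{c_0}2 .
\end{equation}
Constants denoted by $C_0$ do not depend on $K_1$; the others may.

\subsection{Estimates on the coefficients}

\begin{lemm}\label{coef}
One has
\begin{gather}
|\Pg\psi|_{s,-1/2}+|G\psi|_{H^{s-1}}+|(V,w)|_{s,-1/2}\lesssim1,\label{c1}\\
|\fa-1|_{s-1,-1/2}+|\dt\fa|_\infty+|\dt\eta|_{H^{s-1}}+|\theta\dt w|_{H^{s-2}}\lesssim\epsi,\label{c2}\\
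\Delta(G\psi)=G\psi^\sharp-\epsi\nag\cdot(V\Delta\zeta)+[\Delta,G_0]\psi+O_{H^{s-2}}(\lambda).\label{c3}
\end{gather}
\end{lemm}
\begin{proof}
The bound on $|\Pg\psi|_{H^{s-1}}$ and \eqref{map} give $V,w\in H^{s-1,-1/2}$. Since $\Delta\psi=\psi^\sharp+\theta w\Delta\zeta$ and $\delta\Pg\le m^{1/2}$, we get $\Pg\psi\in H^{s,-1/2}$. Then \eqref{map} with $(\sigma,r)=(s,-\frac12)$ shows that $G\psi$, $V$ and $w$ are bounded in $H^{s-1}$.

The operator $G$ is covariant under translations of $(\eta,\fb)$. We can thus compute $\Delta(G\psi)$ by the chain rule, with the convention $\partial_j\cK=[\partial_j,\cK]$; this is first done for smooth $U$, and extended by density. The terms are of three kinds.
\begin{itemize}
\item By \eqref{shape}, $G\Delta\psi+d_\eta G(\Delta\eta)\psi=G\psi^\sharp-\epsi\nag\cdot(V\Delta\zeta)$.
\item The terms $d_\eta G(\partial_j\eta)\partial_j\psi$, $d^2_\eta G(\partial_j\eta,\partial_j\eta)\psi$ and $d_\eta d_\fb G(\partial_j\eta,\partial_j\fb)\psi$ are $O(\epsi)$ in $H^{s-2}$. This is \eqref{map} with $\tau=s-2$ and $(\sigma,r)=(s-1,-\frac12)$.
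\item The sum $\sum_j2d_\fb G(\partial_j\fb)\partial_j\psi+d^2_\fb G(\partial_j\fb,\partial_j\fb)\psi+d_\fb G(\partial_j^2\fb)\psi$ is, by the same estimate, a Lipschitz function of $(\eta,\fb)\in H^{s-1}\times\mathfrak B^k$ with values in $H^{s-2}$. At $(0,\fb_0)$ it equals $[\Delta,G_0]\psi$.
\end{itemize}
This proves \eqref{c3}. Lemma \ref{alg} applied to $\cK_0$ gives
\begin{equation}\label{DG0}
|[\Delta,G_0]u|_{H^{s-2}}\lesssim|\Pg u|_{s,-1/2}.
\end{equation}
Now apply $\Delta$ to \eqref{Vw}. The third derivatives of $\zeta$ cancel, and modulo terms bounded in $H^{s-2}$,
$$\Delta V=\nag\psi^\sharp-\theta\Delta w\,\nag\zeta,\qquad\Delta w=\delta G\psi^\sharp+\theta\Delta V\cdot\nag\zeta .$$
Both $\nag\psi^\sharp$ and $\delta G\psi^\sharp$ are bounded in $H^{s-2,-1/2}$. Solving this system, whose determinant is $1+\theta^2|\nag\zeta|^2$, gives \eqref{c1}.

By \eqref{ww}, $\psi_*:=\dt\psi-\theta w\dt\zeta=-\zeta-\frac\epsi2(|V|^2+w^2)$, which is bounded in $H^{s,-1/2}$. From \eqref{Vw} and \eqref{shape},
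\begin{equation}\label{dtVw}
\begin{aligned}
\dt V&=\nag\psi_*+\theta\,\dt\zeta\,\nag w-\theta\,\dt w\,\nag\zeta,\\
\dt w&=\delta G\psi_*-\theta\,\dt\zeta\,\nag\cdot V+\theta\,\dt V\cdot\nag\zeta .
\end{aligned}
\end{equation}
With $\dt\zeta=G\psi$, this determines $\dt V$ and $\dt w$ in terms of $U$, and bounds them in $H^{s-1,-1/2}$. Thus $\dt\psi_*$ is bounded in $H^{s-1,-1/2}$, and $\dt^2\zeta=G\psi_*-\epsi\nag\cdot(V\dt\zeta)$ is bounded in $H^{s-2}$. Differentiating \eqref{dtVw} in time and using \eqref{map} with $\tau=s-2$, we bound $\dt^2w$ in $H^{s-2,-1/2}\subset L^\infty$. This gives \eqref{c2}.
\end{proof}

\subsection{Energy estimate for the linearized operator}

Define
$$\cM=\begin{pmatrix}\epsi V\cdot\nag&-G\\\fa&\epsi V\cdot\nag\end{pmatrix},\qquad\cM_0=\begin{pmatrix}0&-G_0\\1&0\end{pmatrix}.$$

\begin{lemm}\label{comM}
If $\ell$ is a symbol of order $\sigma\in\{0,s-2\}$, then $|[\cM-\cM_0,\ell(D)]Y|_{\tX^0}\lesssim\lambda|Y|_{\tX^\sigma}$. The same holds for $\cT=L\Lambda^{-2}$, with $\sigma=s-2$.
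\end{lemm}
\begin{proof}
Recall that $|\Pg f|_2\lesssim|f|_{1,-1/2}$ and $|\nag Y_2|_{\sigma,-1/2}\lesssim|\Pg Y_2|_{H^\sigma}$. The first claim then follows from Lemma \ref{prod}, Proposition \ref{com}.ii and Lemma \ref{coef}.

By Lemma \ref{prod} and \eqref{map}, $\cM-\cM_0$ has norm $O(\lambda)$ from $\tX^{\sigma+1}$ to $\tX^\sigma$, for $0\le\sigma\le s-2$. So the two terms of the commutator can be bounded separately for the regularizing part of $\cT$ in (I), and for $Y=(0,(Y_2)_{lo})$ in (II). In regime (II), we may therefore assume that $Y_2\in H^{s-1,-1/2}$. We then use Proposition \ref{com}.iii, Lemma \ref{classC}, and the identity $[\cT,V\cdot\nag]=[\cT,V]\cdot\nag+V\cdot[\cT,\nag]$.
\end{proof}

\begin{prop}\label{lin}
If $W,F\in L^\infty_t\tX^0$ and $\dt W+\cM W=F$, then
$$|W(t)|_{\tX^0}\le C_0e^{C\epsi t}\Big(|W(0)|_{\tX^0}+\int_0^t|F|_{\tX^0}\Big).$$
\end{prop}
\begin{proof}
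Let $E=(\fa W_1,W_1)+(GW_2,W_2)$. By \eqref{coer} with $\tau=s-2$ and \eqref{boot}, $E\sim|W|_{\tX^0}^2$ with constants $C_0$. If $W$ is smooth, the terms $(\fa W_1,GW_2)$ cancel in $dE/dt$. The transport terms are $O(\epsi E)$, by an integration by parts and Proposition \ref{com}.i. The terms containing $\dt\fa$ and $\dt G$ are $O(\epsi E)$, by \eqref{c2} and \eqref{coer}. Gronwall's lemma gives the estimate.

In general, apply it to $\chi(D/N)W$. The commutator $[\cM,\chi(D/N)]$ is bounded on $\tX^0$ uniformly in $N$, by Lemma \ref{comM} and Proposition \ref{com}.ii. It tends to $0$ on smooth functions, hence strongly, and we can let $N\to\infty$.
\end{proof}

\subsection{Quasilinearization}

\begin{prop}\label{apriori}
Under \eqref{boot}, one has $\cE^s(U(t))\le C_0e^{C\lambda t}(1+C\lambda t)$.
\end{prop}
\begin{proof}
Differentiating the second equation of \eqref{ww} and using \eqref{Vw}, we find
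\begin{equation}\label{first}
D_t\partial_j\psi-\theta wD_t\partial_j\zeta+\partial_j\zeta=0 .
\end{equation}
We differentiate again, and use the identities
$$\nag\partial_j\psi-\theta w\nag\partial_j\zeta=\partial_jV+\theta\partial_jw\nag\zeta,\qquad\delta D_t\partial_j\zeta=\partial_jw-\theta\partial_jV\cdot\nag\zeta .$$
This gives
$$D_t\psi^\sharp+\fa\Delta\zeta=\epsi\sum_j\big((\partial_jw)^2-|\partial_jV|^2-2\theta\,\partial_jw\,\partial_jV\cdot\nag\zeta\big).$$
By \eqref{c1}, the right-hand side is $O(\epsi)$ in $H^{s-1,-1/2}$. Together with \eqref{c3}, this shows that $U^\sharp=(\Delta\zeta,\psi^\sharp)$ solves
$$\dt U^\sharp+\cM U^\sharp=([\Delta,G_0]\psi,0)+O_{\tX^{s-2}}(\lambda).$$
Directly from \eqref{ww} and Lemma \ref{coef}, we also have $\dt U+\cM U=O_{\tX^{s-2}}(\epsi)$.

Introduce $\widetilde U=(\zeta,\widetilde\psi)$, with $\widetilde\psi=\psi+\theta\Lambda^{-2}(w\Delta\zeta)$, so that $Y:=\Lambda^2\widetilde U=U-U^\sharp$. Then
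$$|\widetilde U|_{\tX^s}\le C_0\,\cE^s(U),\qquad\cE^s(U)\le C_0(1+|\theta w|_{H^{s-2}})|\widetilde U|_{\tX^s},$$
and $|\theta w|_{H^{s-2}}\le C_0$ by \eqref{boot}. Moreover $|\Pg(\widetilde\psi-\psi)|_{s,-1/2}\lesssim\epsi$. So \eqref{DG0} allows us to write
$$\dt Y+\cM Y=([\Lambda^2,G_0]\widetilde\psi,0)+O_{\tX^{s-2}}(\lambda).$$
Apply $\cT=L\Lambda^{-2}$. The terms which are not small combine into a single commutator:
$$[\cT,G_0]\Lambda^2\widetilde\psi+\cT[\Lambda^2,G_0]\widetilde\psi=[L,G_0]\widetilde\psi .$$
Hence $W=\cT Y=L\widetilde U$ satisfies
$$\dt W+\cM W=[\cM-\cM_0,\cT]Y+([L,G_0]\widetilde\psi,0)+O_{\tX^0}(\lambda)=O_{\tX^0}(\lambda),$$
by Lemma \ref{comM} and \eqref{Lprop}. The same argument with $\cT=\Lambda^{-2}$ applies to $W=\widetilde U$. Proposition \ref{lin} and \eqref{Lprop} conclude.
\end{proof}

\section{Main results}\label{smain}

\begin{theo}\label{main}
Let $s>5$, $k\ge s+30$, $M,K\ge1$ and $h_0,c_0\in(0,1]$. There exist $T,C,\eps_1>0$ with the following property. Let $\eps\sqrt\mu\le M$, let $b$ satisfy \eqref{B}, and let
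\begin{equation}\label{data}
\cE^s(U^0)\le K,\qquad1+\eps\zeta^0-\beta b\ge h_0,\qquad\fa(U^0)\ge c_0 .
\end{equation}
Then \eqref{ww} has a unique solution of bounded energy on $[0,T/\lambda]$ with initial value $U^0$, where $\lambda$ is given by \eqref{lambda}. It satisfies
$$\cE^s(U)\le C,\qquad1+\eps\zeta-\beta b\ge1/C,\qquad\fa\ge1/C .$$
If $\eps\le\eps_1$, $\mu\ge1/M$ and $\gamma\ge\nu/M$, assumption \eqref{B} can be replaced by: $b$ is continuous and $|b|_\infty\le K$.
\end{theo}

\begin{rema}
Under \eqref{cond}, $\lambda\le(1+M)\eps/\nu$. Moreover \eqref{symb} and Lemma \ref{coef} show that $|U|_{\tX^{s+1/2}}$ controls $\cE^s(U)$, which controls $|U|_{\tX^{s-1/2}}$. The theorem therefore contains \cite[Theorem 5.1]{AL}. As in that paper, $\psi^0$ need not belong to $L^2$. Since $\fa=1+O(\theta)$, the Taylor condition is automatic for small steepness.
\end{rema}

\begin{proof}
\emph{Step 1: existence when $\psi^0\in L^2$.} For fixed $p$, a rescaling reduces \eqref{ww} to the standard system, to which \cite[Theorem 1.2]{ABZ2} applies. In our notation, that result states the following, for $s>5/2$ and any bottom. Suppose that $\zeta^0,\psi^0\in H^s$ and $V^0,w^0\in H^{s-1/2}$, and that the depth and $\fa$ are initially bounded below by positive constants. Then there is a unique local solution, and $(\zeta,\psi,V,w)$ is continuous in time in these spaces.

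Our data satisfy these hypotheses by \eqref{c1}. The energy is continuous along the local solution, because $\psi^\sharp=\partial_xV_1+\gamma^{-1}\partial_yV_2+\theta\nabla w\cdot\nabla\zeta$.

Take $K_1=8\max(C_0,K)$, with $C_0$ from Proposition \ref{apriori}. By that proposition and \eqref{c2}, there is $T>0$, independent of $p$, such that on any subinterval $[0,t_1)$ of $[0,T/\lambda]$ the four bounds \eqref{boot} improve by a factor $2$. Since $\dt U$ is bounded in $L^2$, the solution has a limit at $t_1$. This limit satisfies the improved bounds, by interpolation and weak lower semicontinuity. The local theorem then extends the solution beyond $t_1$ within \eqref{boot}. Hence the solution exists on $[0,T/\lambda]$.

\emph{Step 2: stability and uniqueness.} In this step, constants may depend on $p$. Write \eqref{ww} as $\dt U+\mathcal F(U)=0$, and set $\|\dot U\|_\sigma=|\dot\zeta|_{H^\sigma}+|\nabla\dot\psi|_{H^{\sigma-1}}$. By \eqref{shape},
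$$d(G\psi)\dot U=G(\dot\psi-\theta w\dot\zeta)-\epsi\nag\cdot(V\dot\zeta).$$
By \eqref{map}, the differentials of $G\psi$, $V$ and $w$ are thus bounded in $H^{3/2}$ by $C\|\dot U\|_{5/2}$. Differentiating once more with \eqref{shape}, and using that $H^{3/2}$ is an algebra, we get
$$|d^2\mathcal F(\dot U,\dot U)|_{H^{1/2}}\lesssim\|\dot U\|_{5/2}^2\lesssim\|\dot U\|_0\|\dot U\|_5 .$$
Let now $U$ and $U+\dot U$ be solutions of bounded energy, with $U$ satisfying \eqref{boot}, and let $W=(\dot\zeta,\dot\psi-\theta w\dot\zeta)$. Taylor's formula and the computation leading to \eqref{first} give
$$\dt W+\cM W=(-\epsi\dot\zeta\,\nag\cdot V,0)+O_{\tX^0}(\|\dot U\|_0),\qquad\|\dot U\|_0\lesssim|W|_{\tX^0}.$$
By Proposition \ref{lin} and Gronwall's lemma, $|W(t)|_{\tX^0}\lesssim|W(0)|_{\tX^0}$. This proves uniqueness.

\emph{Step 3: general data.} Let $\chi_N=\chi(D/N)$ and $U_N=\chi_NU^0$, and omit the superscript $0$. Then
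$$\psi_N^\sharp=\chi_N\psi^\sharp+\theta[\chi_N,w]\Delta\zeta+\theta(w-w_N)\chi_N\Delta\zeta .$$
The commutator is bounded in $H^{s-1,-1/2}$ by Lemma \ref{prod}. So is the last term, because $|w_N|_{H^{s-1}}\lesssim1$, $|w-w_N|_{H^{s-2}}\lesssim1/N$ by Proposition \ref{DN}, and $|\chi_N\Delta\zeta|_{H^{s-1}}\lesssim N$. Thus $\cE^s(U_N)\lesssim1$.

Since $U_N$ is smooth, we can remove the very low frequencies of $\psi_N$ with an arbitrarily small change of the energy. We obtain data with potentials in $L^2$, which converge to $U^0$ in every lower norm and satisfy \eqref{data} with modified uniform constants. By Steps 1 and 2, the solutions exist on a common interval $[0,T/\lambda]$, and $(\zeta,\nabla\psi)$ converges there in every lower norm. We recover $\psi$ by integrating the second equation of \eqref{ww}. The limit has the required properties.

Finally, when $\eps\le\eps_1$, $\mu\ge1/M$ and $\gamma\ge\nu/M$, we are in regime (I), and only the first part of Lemma \ref{deep} has been used.
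\end{proof}

\begin{coro}\label{iff}
Let $\mathcal P$ be a set of parameters on which $\eps\sqrt\mu$ is bounded, and let $0<t_p\le\nu/\eps$ for $p\in\mathcal P$. The following are equivalent.
\begin{itemize}
\item For all $K,h_0,c_0$, there exist $T,C>0$ such that, for all $p\in\mathcal P$, all bottoms satisfying \eqref{B} and all data satisfying \eqref{data}, the solution exists and satisfies $\cE^s(U)\le C$ on $[0,Tt_p]$.
\item $\sup_{p\in\mathcal P}\kappa(p,t_p)<\infty$.
\end{itemize}
\end{coro}
\begin{proof}
If $\kappa\le M$ and $\gamma<1/M$, then $\beta\sqrt\nu\,e^{-M\gamma/\nu}\le e^M/t_p$. So $\lambda\le(1+e^M)/t_p$ in all cases, and Theorem \ref{main} applies. The converse is Theorem \ref{opt} below.
\end{proof}

\section{Optimality}\label{sopt}

\subsection{Bragg resonance}

\begin{theo}\label{opt}
Consider a sequence of parameters $p$ and of times $t\le\nu/\eps$ along which $\kappa(p,t)\to\infty$. There exist
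\begin{itemize}
\item bottoms $b$ such that $b\to0$ and $\sqrt\mu\,\partial_xb\to0$ in every $W^{j,\infty}$,
\item data $U^0$ bounded in every $\tX^\sigma$, whose depth $1+\eps\zeta^0-\beta b$ and Taylor coefficient tend uniformly to $1$,
\item times $t^*=o(t)$,
\end{itemize}
such that, for any $s>5$, no subsequence admits solutions with $\sup_{[0,t^*]}\cE^s(U)$ bounded.
\end{theo}
\begin{proof}
\emph{Step 1: the bottom.} Set $B=\beta\sqrt\nu\,t$, $J=\sqrt\kappa$ and $A=J(1+\gamma/\nu)$. By \eqref{kappa},
$$J\to\infty,\qquad\gamma J\to0,\qquad B\to\infty,\qquad A=o(\log B),\qquad\epsi\le1/B .$$
Define
$$R=(\nu^2+\gamma^2J^2)^{1/2},\qquad\xi=(R,0),\qquad\xi'=(-\nu,J),\qquad\mathbf k=\xi'-\xi .$$
Then $|\xi^\gamma|=|\xi'^\gamma|=R\le2$ and $|\mathbf k^\gamma|\le2R$. The number $\varrho=\sqrt\mu R$ satisfies $\delta\le\varrho\le\delta A$. We take
$$b=B^{-1/2}\cos(\mathbf k\cdot X),\qquad\alpha=\beta B^{-1/2}.$$
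Since $|\mathbf k|+\sqrt\mu|\mathbf k^\gamma|\lesssim A$, this bottom has the stated properties. Let $n=\delta^{-1}|D^\gamma|\tanh(\sqrt\mu|D^\gamma|)$ be the flat operator, and put $\omega^2=n(\xi)=n(\xi')\gtrsim\nu$.

\emph{Step 2: expansion of $G[0]$.} Flatten the domain by $\rho=(1-\alpha\cos(\mathbf k\cdot X))z$, for $-1/\nu<z<0$. The matrix $Q$ is holomorphic in $\alpha$ and small for $|\alpha|\ll1/A$. Its $j$-th Taylor coefficient has degree at most $j$ in $e_{\pm\mathbf k}$. By \eqref{pert} and a Neumann series for $\Pi$,
$$G[0]=n+\sum_{j\ge1}\alpha^jG_j,\qquad|(G_ju,v)|\lesssim(CA)^j|\Pg u|_2|\Pg v|_2,$$
and $G_j$ shifts frequencies by $l\mathbf k$ with $|l|\le j$. If the spectrum of $u$ lies in $\{|\sigma^\gamma|\le4R\}$, then $\Pg\lesssim j\omega$ on the spectrum of $G_ju$. Hence
\begin{equation}\label{expand}
|G_1u|_2\lesssim A\omega^2|u|_2,\qquad|(G[0]-n-\alpha G_1)u|_2\lesssim\alpha^2A^2\omega^2|u|_2 .
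\end{equation}
The first variation of \eqref{dir} with respect to the bottom is
$$(G_1u,v)=-\frac1\nu\int\cos(\mathbf k\cdot X)\,\nag u^0\cdot\nag v^0\,dX,$$
where the flat extensions are evaluated at the bottom, so that $u^0=\mathrm{sech}(\sqrt\mu|D^\gamma|)u$ there. Therefore
$$\alpha G_1e_\xi=g\,e_{\xi'}+\alpha c_1e_{\xi-\mathbf k},\qquad\alpha G_1e_{\xi'}=g\,e_\xi+\alpha c_2e_{\xi'+\mathbf k},\qquad|c_i|\lesssim\omega^2,$$
with
$$g=\frac{\alpha R}{2\cosh^2\varrho},\qquad\frac\alpha2e^{-3A}\le\frac g{\omega^2}=\frac{\alpha\delta}{\sinh2\varrho}\le\frac\alpha2 .$$
Moreover $|(\xi-\mathbf k)^\gamma|^2=|(\xi'+\mathbf k)^\gamma|^2=5R^2+4R\nu\in[4R^2,9R^2]$. The common value $\omega_1^2$ of $n$ at these two frequencies thus satisfies $\omega_1^2\ge2\omega^2$.

\emph{Step 3: an approximate solution.} Let $\varphi_N=N^{-1}\varphi(X/N)$, where $\hat\varphi\in C_c^\infty$ and $|\varphi|_2=1$. Define
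$$f_\pm=\varphi_N\Big(e_\xi\pm e_{\xi'}-\frac{\alpha}{\omega_1^2-\omega^2}(c_1e_{\xi-\mathbf k}\pm c_2e_{\xi'+\mathbf k})\Big),\qquad\omega_\pm=(\omega^2\pm g)^{1/2}.$$
The operators $n$ and $G_1$ are made of continuous multipliers and modulations. Taking $N$ large enough, depending on the parameters, we deduce from \eqref{expand} that
$$|(G[0]-\omega_\pm^2)f_\pm|_2\lesssim\alpha^2A^2\omega^2 .$$
Consequently
$$U^{app}=\tfrac12\mathrm{Re}\sum_\pm e^{-i\omega_\pm t'}\big(f_\pm,(i\omega_\pm)^{-1}f_\pm\big)$$
solves the linear system $\partial_{t'}\zeta=G[0]\psi$, $\partial_{t'}\psi=-\zeta$, with a residual $O(\alpha^2A^2\omega)$ in $\tX^0$.

We choose $U^0=\mathrm{Re}\,(\varphi_Ne_\xi,(i\omega)^{-1}\varphi_Ne_\xi)$. It is bounded in every $\tX^\sigma$, and lies within $O(\alpha)$ of $U^{app}(0)$ in $\tX^0$. Its depth and Taylor coefficient tend to $1$, since $\epsi\to0$ and $b\to0$. At the time
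$$t^*=\frac\pi{\omega_+-\omega_-}\lesssim\frac{e^{3A}}{\alpha\omega}\lesssim e^{3A}B^{-1/2}\,t=o(t),$$
we have $\zeta^{app}(t^*)=\mathrm{Re}(e^{-i\omega_+t^*}\varphi_Ne_{\xi'})+O_{L^2}(\alpha)$.

\emph{Step 4: conclusion.} Suppose that $\cE^s(U)$ is bounded on $[0,t^*]$ along a subsequence. By Proposition \ref{DN} on the segment from $(0,\fb)$ to $(\eta,\fb)$, and by Lemma \ref{coef}, $U$ solves the same linear system with a residual $O(\epsi)$ in $\tX^0$. This system conserves $|\zeta|_2^2+(G[0]\psi,\psi)\sim|U|^2_{\tX^0}$. Thus
$$|(\zeta-\zeta^{app})(t^*)|_2\lesssim\alpha+\alpha A^2e^{3A}+\epsi t^*\to0 .$$
The leading part of $\zeta^{app}(t^*)$ has $L^2$ norm $1/\sqrt2$, and its transverse frequencies exceed $J/2$ in modulus. So $|\partial_y\zeta(t^*)|_2\ge J/4\to\infty$, a contradiction.
\end{proof}

\subsection{A remark on decaying bottoms}

The bottoms above are periodic and depend on the parameters. The next result shows that the bound on $\beta/\eps$ cannot simply be deleted in the exact setting of \cite{AL} either. It applies, for instance, to the KP scaling $\mu=\eps=\gamma^2$.

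\begin{prop}\label{decay}
There exist $b\in H^\infty(\R^2)$ and $U^0\in C_c^\infty(\R^2)^2$ with the following property. If $\beta=1$ and $\eps,\mu,\gamma\to0$ along a sequence, there is no $T>0$ for which the solutions exist on $[0,T/\eps]$ with $\cE^s$ uniformly bounded.
\end{prop}
\begin{proof}
Take $b=\alpha\langle x\rangle^{-2/3}\varphi(y)$, with $\varphi\in C_c^\infty$ and $\varphi'(0)>0$. Choose $\alpha>0$ so small that $c=\sqrt{1-b}$ satisfies $c\ge1/2$ and $\int|\partial_xc|/c\,dx\le1/8$. Let $\psi^0=0$, and let $0\le\zeta^0\le1$ be supported in $\{|x|\le1\}$, with $\zeta^0(0,0)=1$.

Suppose that the bound holds. By Proposition \ref{ell}, $\partial_z\psi^\flat$ and $\nag(\psi^\flat-\psi)$ are $O(\delta)$ in $L^2(\mathcal S)$. Testing \eqref{form} with functions independent of $z$ shows that $G\psi+\partial_x(c^2\partial_x\psi)\to0$ in distributions. A subsequence of $(\zeta,\partial_x\psi)$ therefore converges locally uniformly to a solution of
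$$\dt\zeta+\partial_x(c^2v)=0,\qquad\dt v+\partial_x\zeta=0,$$
which is bounded in $W^{1,\infty}(\R^2)$ uniformly for $t\ge0$.

The functions $r_\pm=\zeta\pm cv$ satisfy $(\dt\pm c\partial_x)r_\pm=-\frac12\partial_xc\,(r_+-r_-)$. Integration along characteristics gives $\sup|r_\pm|\le8/7$. With $\mathsf t(x,y)=\int_0^xdx'/c(x',y)$, it then gives
$$r_+(\mathsf t(x,0),x,0)\ge6/7\qquad(x\ge0).$$
By finite speed of propagation, $r_+(t,x,y)=0$ when $\mathsf t(x,y)>t+\mathsf t(1,y)$. But $\partial_y\mathsf t\gtrsim x^{1/3}$ for large $x$ and $y$ near $0$. So at the time $\mathsf t(x,0)$, the function $r_+(x,\cdot)$ drops from $6/7$ to $0$ over a distance $O(x^{-1/3})$. Letting $x\to\infty$ contradicts the $W^{1,\infty}$ bound.
\end{proof}

\end{document}
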